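\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[totalwidth=460pt,totalheight=670pt]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\origin}{\mathbf{o}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Speed recurrence for Rayleigh Random Flights\\
on the Poisson line SIRSN: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Kendall introduced a family of scale-invariant Rayleigh Random Flights
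(``RRF'') on the planar Scale-Invariant Random Spatial Network (``SIRSN'')
built from speed-marked Poisson lines. He proved that the speed of the
critical flight is neighbourhood-recurrent. We give a short proof which uses
no ergodic theorem, no irreducibility and no Dirichlet forms. A two-sided
process with stationary increments cannot have a last minimum, so no crossing
allows the speed to escape along both of its lines. On the other hand, three
nearby crossings show that escape along one of the lines implies escape along
the other. The only quoted result about Poisson processes is the
Slivnyak--Mecke formula. The theorem is obtained for almost every network and
every starting state.
\end{abstract}

\bigskip\noindent
Keywords and phrases:\\
\textsc{critical SIRSN-RRF, dynamical reversibility, environment viewed from
particle, mass transport, neighbourhood recurrence, Poisson line process,
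Slivnyak--Mecke formula, stationary increments.}

\section{Introduction}\label{sec:intro}

\citet{AldousGanesan} and \citet{Aldous} proposed \emph{Scale-Invariant Random
Spatial Networks} (SIRSN) as models for road systems whose route statistics are
the same at all scales. One of their candidates is built from a Poisson process
$\Pi$ of lines in the plane, each marked with a speed $v>0$, with intensity
measure
\begin{equation}\label{eq:nu}
 \nu(\dd v\,\dd r\,\dd\theta)\quad=\quad
 \tfrac{\gamma-1}{2}\,v^{-\gamma}\,\dd v\,\dd r\,\dd\theta\,.
\end{equation}
Here $\theta\in[0,\pi)$ is the direction of the line and $r\in\Reals$ is its
signed distance from the origin $\origin$. By the work of \citet{Kendall17} and
\citet{Kahn}, the fastest routes on $\Pi$ form a SIRSN when $\gamma>2$.

Kendall conjectured that these routes never slow to a halt between their
endpoints. The conjecture has since been proved by \citet{BCK}, using
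confluence of geodesics. While it was open, \citet{Kendall20} looked for
evidence in a random analogue of a route, the \emph{Rayleigh Random Flight} on
$\Pi$ (SIRSN-RRF). This travels along a line of speed $v$, and turns onto a
crossing line of speed $v'$ with probability $\min\{1,(v'/v)^\alpha\}$. His
main theorem states that, for $\gamma\ge2$ and at the critical value
$\alpha=2(\gamma-1)$, the speed almost surely returns infinitely often to every
neighbourhood of its initial value. The purpose of this paper is to give a
simpler proof of that theorem (Theorem~\ref{thm:main} below).

Kendall's proof is the only earlier one that we know. It first uses Dirichlet
forms to find a stationary law for the environment viewed from the flight. It
then shows that this environment process is ergodic, by combining
irreducibility of the flight, ergodicity of $\Pi$, and an argument of
\citet{Kozlov}. Finally it applies Birkhoff's theorem and a real-valued form of
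the Kesten--Spitzer--Whitman range theorem \citep{Spitzer}.

We keep Kendall's stationary law, checking it directly by means of two
symmetries. The rest is replaced by three observations.
\begin{enumerate}
\item The log-speed has stationary integrable increments. So either it is
neighbourhood-recurrent, or it tends to $+\infty$ or to $-\infty$.
\item It cannot tend to $+\infty$ in both directions of time, since it would
then have a last minimum. The past of the flight is itself a flight, leaving
the initial crossing along the other line. So at no crossing can the speed
escape to infinity along both lines.
\item The possibility of escape is preserved by each step. Applying this to the
three pairs formed by three nearby crossings on a line shows that escape along
one line of a crossing implies escape along the other.
\end{enumerate}
So the speed cannot escape to infinity, nor, by the same argument, to zero.

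The general facts about stationary increments in the first two observations are
classical; see \citet{Atkinson}, \citet{Berbee} and \citet{Dekking}. We prove
them in full. The proof borrows the packing of last-visit times from the
Kesten--Spitzer--Whitman argument, as adapted by Kendall, and uses it in a mass
transport in the sense of \citet{Haggstrom}. Arguments in the same spirit occur
in \citet{HP}, who count last collisions of reversible walks, and in
\citet{Chin}. Our contribution is the combination of the second and third
observations, which makes ergodicity unnecessary.

Section~\ref{sec:rrf} constructs the critical flight.
Section~\ref{sec:env} shows that the environment viewed from it is stationary
and dynamically reversible. Section~\ref{sec:speed} proves the theorem.
Section~\ref{sec:conclusion}, which is not needed for that proof, recovers
ergodicity of the critical flight and comments on other values of $\alpha$.

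\section{The critical RRF on the Poisson line SIRSN}\label{sec:rrf}

Fix $\gamma>1$, and put $\beta=\gamma-1$ and $\alpha=2\beta$. Every line $L$
carries a speed $v(L)$ and has a direction $\theta_L$. A \emph{dilation}
multiplies lengths by some $\lambda>0$ and speeds by $\lambda^{1/\beta}$.
Translations and dilations preserve $\nu$, and hence the law of $\Pi$. We use
the Slivnyak--Mecke formula \citep[Theorem~4.4]{LastPenrose} with $k=1,2$: for
measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
 \E\sum_{\substack{L_1,\dots,L_k\in\Pi\\ \text{distinct}}}
 f(L_1,\dots,L_k;\Pi)
 \;=\;
 \int\E f\big(L_1,\dots,L_k;\Pi\cup\{L_1,\dots,L_k\}\big)\,
 \nu(\dd L_1)\cdots\nu(\dd L_k)\,.
\end{equation}

Describe a line $B$ crossing a fixed line $L$ by the crossing point $y\in L$
and the \emph{mark} $(t,\theta)$, where $t=\log(v(B)/v(L))$ and
$\theta=\theta_B$. With $\dd y$ denoting length on $L$, \eqref{eq:nu} becomes
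\begin{equation}\label{eq:along}
 \nu(\dd B)\quad=\quad
 \tfrac\beta2\,v(L)^{-\beta}\,e^{-\beta t}\,|\sin(\theta-\theta_L)|\,
 \dd t\,\dd\theta\,\dd y\,.
\end{equation}
The \emph{scattering probability} from $L$ to $B$ is
$s_L(B)=\min\{1,e^{\alpha t}\}$. Since $\alpha=2\beta$, we have
\begin{equation}\label{eq:rho}
 s_L(B)\,\nu(\dd B)\;=\;2\,v(L)^{-\beta}\rho_L(\dd t\,\dd\theta)\,\dd y\,,
 \qquad
 \rho_L(\dd t\,\dd\theta)\;=\;
 \tfrac\beta2e^{-\beta|t|}\dd t\;\tfrac12|\sin(\theta-\theta_L)|\,\dd\theta\,.
\end{equation}
Thus $\rho_L$ is a probability measure which is even in $t$.

Call a pattern of lines \emph{regular} if each of its lines $L$ has these
properties:
\begin{enumerate}
\item[(R1)] the other lines cross $L$ at distinct points, which are dense in $L$;
\item[(R2)] the sum of $s_L(B)$ over the lines $B$ crossing any bounded segment
of $L$ is finite;
\item[(R3)] every half-line of $L$ is crossed by a faster line.
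\end{enumerate}
For a fixed line $L$ added to $\Pi$, properties (R1) and (R3) hold almost
surely by \eqref{eq:along}, and the sums in (R2) have finite mean by
\eqref{eq:rho}. By \eqref{eq:mecke}, $\Pi$ is therefore almost surely regular.

\begin{defn}[\citealp{Kendall20}]\label{def:rrf}
The \emph{critical SIRSN-RRF} on a regular pattern is the following Markov
chain $Z$. Its states are the ordered pairs $(A,L)$ of distinct lines, $A$
being the previous line and $L$ the current line. From $A\cap L$ the flight
moves along $L$, in a direction chosen by a fair coin. Each line $B$ ahead of
it is accepted independently with probability $s_L(B)$. The next state is
$(L,B)$, where $B$ is the first accepted line. The \emph{speed} $V_n$ is the
speed of the current line of $Z_n$.
\end{defn}

A first accepted line exists, by (R2), (R3) and the Borel--Cantelli lemma. For
$B\ne A$, the probability of the step $(A,L)\to(L,B)$ is
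\begin{equation}\label{eq:p}
 p_L(A,B)\quad=\quad\tfrac12\,s_L(B)\prod_C\big(1-s_L(C)\big)\,,
\end{equation}
where $C$ runs over the lines crossing $L$ strictly between $A$ and $B$. Say
that distinct lines $A$ and $B$ \emph{see each other along $L$} if none of
these $C$ has $v(C)\ge v(L)$. By (R2) this holds exactly when $p_L(A,B)>0$.

Also by (R2), only finitely many lines with $v(C)\ge v(L)$ cross any bounded
segment of $L$. So any two lines crossing $L$ are joined by a finite chain of
lines, each of which sees the next. Moreover, by (R1) we can pick two crossings
just to one side of $A\cap L$, and this gives the geometric fact on which our
proof rests:
\begin{enumerate}
\item[(T)] for every state $(A,L)$ there are lines $B$ and $C$ such that any
two of $A,B,C$ see each other along $L$.
\end{enumerate}

\begin{remark}
This chain is Kendall's SIRSN-RRF of index $2(\gamma-1)$. Indeed \eqref{eq:p}
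is his formula for a balanced delineated scattering process, and the finite
chains just mentioned show that its scattering classes are the lines. The
weights $\min\{v(A),v(L)\}^\alpha=v(L)^\alpha s_L(A)$ have zero deficit, and
they satisfy dynamical detailed balance because $s_L(A)p_L(A,B)$ is symmetric
in $A$ and $B$. Similarity equivariance holds because scattering probabilities
and ratios of weights depend only on ratios of speeds. None of this terminology
is needed below.
\end{remark}

\section{Environment viewed from the flight}\label{sec:env}

Let $(A,L)$ be a pair of crossing lines in a pattern $\xi$. The \emph{relative
environment} $[\xi;A,L]$ is obtained from $(\xi;A,L)$ by the translation and
dilation which put $A\cap L$ at $\origin$ and give $L$ unit speed. These maps
preserve \eqref{eq:p}, so the relative environments $\Psi_n=[\xi;Z_n]$ form a
Markov chain, with a kernel that does not depend on $\xi$. One step of this
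chain consists of a slide followed by a swap:
\begin{itemize}
\item the \emph{slide} $Q$ moves $[\xi;A,L]$ to $[\xi;B,L]$ with probability
$p_L(A,B)$;
\item the \emph{swap} $J$ is the involution $[\xi;B,L]\mapsto[\xi;L,B]$.
\end{itemize}

Let $L$ be a unit-speed line through $\origin$ with uniform direction. Given
$L$, let $A$ be a line through $\origin$ whose mark has law $\rho_L$. Take
$\Pi$ independent of both, and write $\mu$ for the law of
$[\Pi\cup\{A,L\};A,L]$. This is the stationary law found by \citet{Kendall20},
except that we do not normalize the direction of $L$.

\begin{lem}\label{lem:null}
A measurable set $N$ of relative environments has $\mu(N)=0$ if and only if,
almost surely, no state $(A,L)$ of $\Pi$ has $[\Pi;A,L]\in N$. In particular,
$\mu$ is carried by regular patterns.
\end{lem}
\begin{proof}
By \eqref{eq:mecke}, the mean number of such states is
\[
 \iint\Prob\big([\Pi\cup\{A,L\};A,L]\in N\big)\,\nu(\dd A)\,\nu(\dd L)\,.
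\]
Translations and dilations preserve the law of $\Pi$, so the integrand is a
function $g$ of $\theta_L$ and the mark $(t,\theta)$ of $A$ alone. By
\eqref{eq:nu} and \eqref{eq:along}, the integral vanishes exactly when $g=0$
Lebesgue-almost everywhere. The same is true of $\mu(N)$, which is the integral
of $g$ against an almost everywhere positive density.
\end{proof}

\begin{lem}\label{lem:sym}
The swap preserves $\mu$, and the measure $\mu(\dd x)\,Q(x,\dd x')$ is
symmetric in $x$ and $x'$.
\end{lem}
\begin{proof}
Under $\mu$, the density of $(\theta_A,\theta_L,t)$ is proportional to
$|\sin(\theta_A-\theta_L)|\,e^{-\beta|t|}$. The swap exchanges the two
directions and replaces $t$ by $-t$, which preserves this density. It also
dilates $\Pi$ by a factor depending only on $t$, which preserves the
conditional law of $\Pi$. This proves the first claim.

For the second, condition on $L$. Write $a_y$ for the line through $y\in L$
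with mark $a$. Write $w(y,z)$ for the product of $1-s_L(C)$ over the lines
$C\in\Pi$ which cross $L$ strictly between $y$ and $z$. Apply \eqref{eq:mecke}
to the sum over $B$ in the definition of $Q$, and use \eqref{eq:rho} and
\eqref{eq:p}. The conditional mean of a measurable function $F(x,x')\ge0$
becomes
\[
 \int_L\iint
 \E\Big[w(\origin,y)\,F\big([\xi;a_\origin,L],[\xi;b_y,L]\big)\Big]\,
 \rho_L(\dd a)\,\rho_L(\dd b)\,\dd y\,,
 \qquad \xi=\Pi\cup\{L,a_\origin,b_y\}\,.
\]
Translation by $-y$ fixes $L$, preserves the law of $\Pi$, and does not change
relative environments. So the inner expectation equals
\[
 \E\Big[w(-y,\origin)\,F\big([\xi';a_{-y},L],[\xi';b_\origin,L]\big)\Big]\,,
 \qquad \xi'=\Pi\cup\{L,a_{-y},b_\origin\}\,.
\]
Now substitute $-y$ for $y$ and exchange $a$ with $b$. The result is the
original integral with the two arguments of $F$ exchanged.
\end{proof}

\begin{prop}\label{prop:stat}
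The relative environment process has a stationary version
$(\Psi_n:n\in\mathbb Z)$ with marginal law $\mu$, and
$(J\Psi_{-n}:n\in\mathbb Z)$ has the same law as this version.
\end{prop}
\begin{proof}
Take $\Psi_0$ with law $\mu$, slide it to $Y$, and put $\Psi_1=JY$. By
Lemma~\ref{lem:sym}, $Y$ and $\Psi_1$ have law $\mu$, so the chain is
stationary and extends to all integer times. Also
$(J\Psi_1,J\Psi_0)=(Y,J\Psi_0)$ has the same law as
$(\Psi_0,JY)=(\Psi_0,\Psi_1)$. Thus $(\Psi_n)$ and $(J\Psi_{-n})$ are
stationary Markov chains whose consecutive pairs have the same law.
\end{proof}

\section{Long-term behaviour of the speed}\label{sec:speed}

We begin with the two general facts about stationary increments.

\begin{lem}\label{lem:incr}
Let $(W_n:n\in\mathbb Z)$ be a real process with stationary increments, with
$W_0=0$ and $\E|W_1|<\infty$.
\begin{enumerate}
\item[(a)] With probability zero, $W_n\to+\infty$ both as $n\to\infty$ and as
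$n\to-\infty$.
\item[(b)] Almost surely, as $n\to\infty$, either $\liminf|W_n|=0$, or
$W_n\to+\infty$, or $W_n\to-\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) On this event there is a last time $m$ at which $W$ attains its overall
minimum. The events corresponding to the different $m\in\mathbb Z$ are disjoint
and equally likely, so they are null.

(b) Fix integers $k,R\ge1$. Call $m$ \emph{good} if $|W_n-W_m|>1/k$ for all
$n\ge m+k$. Two good times whose values are within $1/k$ of each other differ
by less than $k$. So an interval of length $\ell$ contains $W_m$ for at most
$k(k\ell+1)$ good times $m$. Let $I_n$ be the closed interval with endpoints
$W_n$ and $W_{n+1}$. Shifting time by $n$ in the $n$th term gives
\begin{align*}
 \sum_{n\ge0}\Prob\big(0\text{ is good},\ \dist(W_0,I_n)\le R\big)
 \quad&=\quad
 \sum_{n\ge0}\Prob\big({-n}\text{ is good},\ \dist(W_{-n},I_0)\le R\big)\\
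 &\le\quad k\big(k(\E|W_1|+2R)+1\big)\quad<\quad\infty\,.
\end{align*}
If $\liminf|W_n|>0$ then $0$ is good for some $k$. So, almost surely on this
event, each interval $[-R,R]$ meets only finitely many of $I_0,I_1,\dots$. This
means that $|W_n|\to\infty$ and that $W_n$ eventually has constant sign.
\end{proof}

We can now prove the main theorem of \citet{Kendall20}.

\begin{thm}\label{thm:main}
Let $\gamma\ge2$, or more generally $\gamma>1$. For almost every $\Pi$ and
every initial state, the speed $V_n$ of the critical SIRSN-RRF almost surely
returns infinitely often to every neighbourhood of $V_0$. The same holds for
the flight started from $\mu$.
\end{thm}
\begin{proof}
Put $U([\xi;A,L])=\log(v(L)/v(A))$. Using the stationary chain of
Proposition~\ref{prop:stat}, define $W_0=0$ and $W_n-W_{n-1}=U(\Psi_n)$ for
$n\in\mathbb Z$. Then $W_n=\log(V_n/V_0)$ for $n\ge0$. The increments are
stationary, with the Laplace density $\frac\beta2e^{-\beta|t|}$, so
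Lemma~\ref{lem:incr} applies.

Let $q(x)$ be the probability that the speed tends to infinity when the flight
starts from the relative environment $x$. For a state $(A,L)$ of $\Pi$,
abbreviate $q([\Pi;A,L])$ to $q(A,L)$. We claim that, almost surely, all states
of $\Pi$ satisfy
\begin{gather}
 q(A,L)\,q(L,A)=0\,,\label{eq:one}\\
 q(A,L)>0\iff q(L,B)>0\qquad
 \text{whenever $A$ and $B$ see each other along $L$.}\label{eq:two}
\end{gather}

Given $\Psi_0$, the process $(J\Psi_{-n}:n\ge0)$ is a flight started from
$J\Psi_0$, independent of $(\Psi_n:n\ge0)$. Since $U\circ J=-U$, we have
$W_{-n}=\sum_{j=0}^{n-1}U(J\Psi_{-j})$. So $W_{-n}\to+\infty$ exactly when the
speed of this second flight tends to infinity. Hence the event in
Lemma~\ref{lem:incr}(a) has probability $\E[q(\Psi_0)\,q(J\Psi_0)]$, which must
vanish. Lemma~\ref{lem:null} now gives \eqref{eq:one}.

By the Markov property, $q(\Psi_0)=\E[q(\Psi_1)\mid\Psi_0]$. So the event
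$\{q(\Psi_0)=0\}$ is almost surely contained in $\{q(\Psi_1)=0\}$. By
stationarity these events have equal probability, so they almost surely
coincide. Thus, from $\mu$-almost every $x$, no step of positive probability
changes whether $q$ vanishes. Lemma~\ref{lem:null} now gives \eqref{eq:two}.

Suppose that $q(A,L)>0$, and choose $B$ and $C$ as in (T). Applying
\eqref{eq:two} to the pairs $\{A,B\}$, $\{B,C\}$ and $\{C,A\}$ in turn, we find
\[
 q(A,L)>0\;\Longrightarrow\;q(L,B)>0\;\Longrightarrow\;q(C,L)>0
 \;\Longrightarrow\;q(L,A)>0\,.
\]
This contradicts \eqref{eq:one}. So almost surely $q$ vanishes at every state
of $\Pi$, and by Lemma~\ref{lem:null} we have $\Prob(W_n\to+\infty)=0$.

The same argument, applied to $-W$ and to the probability that the speed tends
to zero, shows that $\Prob(W_n\to-\infty)=0$. By Lemma~\ref{lem:incr}(b),
$\liminf|\log(V_n/V_0)|=0$ almost surely for the flight started from $\mu$. The
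relative environments from which this fails with positive probability therefore
form a $\mu$-null set. By Lemma~\ref{lem:null}, almost surely no state of $\Pi$
gives rise to one of them.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Speed recurrence of the critical flight follows from two symmetries, a counting
argument, and the presence of three crossings that see one another. We end with
two points which go beyond this.

First, \citet{Kendall20} also emphasizes the ergodicity of the relative
environment. It was not needed above, but (T) gives a quick proof of it too.

\begin{prop}
The stationary process $\Psi$ of Proposition~\ref{prop:stat} is ergodic.
\end{prop}
\begin{proof}
Let $G$ be a shift-invariant event of $(\Psi_n:n\ge0)$, and let $h(x)$ be its
probability starting from $x$. Then
$h(\Psi_n)=\Prob(G\mid\Psi_0,\dots,\Psi_n)\to\ind_G$ in mean. By stationarity
$\E|h(\Psi_n)-\ind_G|$ does not depend on $n$, so $h(\Psi_0)=h(\Psi_1)=\ind_G$
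almost surely. By Lemma~\ref{lem:null}, almost surely $h(A,L)=h(L,B)$ whenever
$A$ and $B$ see each other along a line $L$ of $\Pi$.

Now (T) gives $h(A,L)=h(L,B)=h(C,L)=h(L,A)$, so $h$ is symmetric. Hence
$h(A,L)=h(B,L)$ whenever $A$ sees $B$ along $L$. By the finite chains of
Section~\ref{sec:rrf}, $h(A,L)$ does not depend on $A$, and by symmetry it does
not depend on $L$ either. So $h$ takes a single value $H(\Pi)$ on the states of
$\Pi$, and $H$ is dilation-invariant.

We can approximate $H$ in mean by bounded functions of the lines with speeds in
a compact subinterval of $(0,\infty)$. Each such function is independent of its
image under a large dilation. So $H$ is independent of itself, and is almost
surely constant. By Lemma~\ref{lem:null}, $h$ is $\mu$-almost everywhere
constant, and therefore $\Prob(G)\in\{0,1\}$.
\end{proof}

Second, we make no claim for non-critical $\alpha>\beta$. In that case the
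Laplace density in \eqref{eq:rho} is replaced by a density $f(t)$ proportional
to $\min\{1,e^{\alpha t}\}e^{-\beta t}$. The slide remains symmetric, but $f$
is not even and the swap no longer preserves $\mu$. The 2019 arXiv version of
\citet{Kendall20} asserts stationarity of the corresponding law for all
$\alpha>\beta$, and this appears to need amending. Starting from that law, the
log-ratio of previous to current speed has density $f(t)$ at time $0$, but
density $f(-t)$ at time $1$. The critical case, and hence his recurrence
theorem, is unaffected.

\begin{thebibliography}{99}
\small

\bibitem[Aldous(2014)]{Aldous}
D.~J. Aldous. Scale-invariant random spatial networks.
\emph{Electron. J. Probab.} 19, paper 15, 2014.

\bibitem[Aldous and Ganesan(2013)]{AldousGanesan}
D.~J. Aldous and K.~Ganesan. True scale-invariant random spatial networks.
\emph{Proc. Natl. Acad. Sci. USA} 110:8782--8785, 2013.

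\bibitem[Atkinson(1976)]{Atkinson}
G.~Atkinson. Recurrence of co-cycles and random walks.
\emph{J. London Math. Soc. (2)} 13:486--488, 1976.

\bibitem[Berbee(1981)]{Berbee}
H.~C.~P. Berbee. Recurrence and transience for random walks with stationary
increments. \emph{Z. Wahrsch. Verw. Gebiete} 56:531--536, 1981.

\bibitem[Blanc et~al.(2024)]{BCK}
G.~Blanc, N.~Curien and J.~Kahn. Geodesics in planar Poisson roads random
metric. arXiv:2407.07887, 2024.

\bibitem[Chin(2022)]{Chin}
C.~W. Chin. A mass transport proof of the ergodic theorem.
arXiv:2203.09687, 2022.

\bibitem[Dekking(1982)]{Dekking}
F.~M. Dekking. On transience and recurrence of generalized random walks.
\emph{Z. Wahrsch. Verw. Gebiete} 61:459--465, 1982.

\bibitem[H\"aggstr\"om(1997)]{Haggstrom}
O.~H\"aggstr\"om. Infinite clusters in dependent automorphism invariant
percolation on trees. \emph{Ann. Probab.} 25:1423--1436, 1997.

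\bibitem[Hutchcroft and Peres(2015)]{HP}
T.~Hutchcroft and Y.~Peres. Collisions of random walks in reversible random
graphs. \emph{Electron. Commun. Probab.} 20, 2015. arXiv:1505.02484.

\bibitem[Kahn(2016)]{Kahn}
J.~Kahn. Improper Poisson line process as SIRSN in any dimension.
\emph{Ann. Probab.} 44:2694--2725, 2016.

\bibitem[Kendall(2017)]{Kendall17}
W.~S. Kendall. From random lines to metric spaces.
\emph{Ann. Probab.} 45:469--517, 2017.

\bibitem[Kendall(2020)]{Kendall20}
W.~S. Kendall. Rayleigh Random Flights on the Poisson line SIRSN.
\emph{Electron. J. Probab.} 25, 2020, doi:10.1214/20-EJP526.
Our comparisons refer to the August 2019 version, arXiv:1908.08481.

\bibitem[Kozlov(1985)]{Kozlov}
S.~M. Kozlov. The method of averaging and walks in inhomogeneous environments.
\emph{Russian Math. Surveys} 40(2):73--145, 1985.

\bibitem[Last and Penrose(2018)]{LastPenrose}
G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}.
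Cambridge University Press, 2018.

\bibitem[Spitzer(1964)]{Spitzer}
F.~Spitzer. \emph{Principles of Random Walk}. Van Nostrand, 1964.

\end{thebibliography}
\end{document}
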